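# Shock fronts and quasilinear hyperbolic boundary problems at critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uniformly stable multidimensional shock fronts are locally well posed, in Hadamard's sense, in $H^s$ for every real $s>d/2+1$ and in the critical space $B^{d/2+1}_{2,1}$. The same holds for noncharacteristic quasilinear boundary problems satisfying the uniform Kreiss–Lopatinskii condition. There is no loss of derivatives, and our compatibility conditions are necessary and sufficient for solvability in the class we construct. In dimension three the critical index is a half-integer, and a nonlocal compatibility condition appears.

## 1. Introduction

On $\mathbb R^d$, quasilinear symmetrizable hyperbolic systems are well posed in $H^s$ for real $s>s_0:=d/2+1$ [Ka], and also in $B^{s_0}_{2,1}$ [BCD, Ch. 4]. We ask whether this remains true in the presence of a shock or a boundary.

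**Previous results.** Majda [Ma] constructed uniformly stable shock fronts in Sobolev spaces of large integer order. Métivier [Me] lowered the regularity by paradifferential methods, and Coulombel [C] treated undercompressive shocks. For fixed boundaries see Rauch–Massey [RM], Mokrane [Mo] and, in the dissipative case, Schochet [S].

These results require an integer index $m>d/2+1$, hence at least $H^3$ when $d=2,3$. In the standard form of the theory [BS, Chs. 11–12], the data lie in $H^{m+1/2}$ and the solution only in $H^m$. Iguchi and Lannes [IL] single out the high regularity and the loss of half a derivative as drawbacks. They remove both in one dimension, for integers $m\ge2$.

Audiard [A] obtained all real indices for *linear* problems with smooth coefficients. Recently Luo and Zhang [LZ] proved Hadamard well-posedness for real $s>3$ for a different problem, three-dimensional compressible liquids with a free surface. They use a compatibility-preserving regularization and a Lions–Magenes endpoint condition.

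**What is new.** We reach the whole-space thresholds for shocks and boundary problems in every dimension $d\ge2$, with strong continuous dependence. To my knowledge this is new for every non-integer $s$ and at the endpoint. In the physical dimensions, the requirement $H^3$ is lowered to

- $H^s$ with $s>2$, or $B^2_{2,1}$, when $d=2$;
- $H^s$ with $s>5/2$, or $B^{5/2}_{2,1}$, when $d=3$.

The range is optimal for the class of systems considered (§6). As in [Me], fronts are graphs and the domain is a half-space. Characteristic and weakly stable problems are not treated.

**Method.** Audiard repairs the compatibility of regularized data by subtracting from the *boundary datum* a lifting of the corner errors that is concentrated in time. He then interpolates between spaces of compatible data.

Here compatible data do not form a vector space, and a shock has no boundary datum. We therefore let the $n$-th approximation violate the Rankine–Hugoniot conditions for a time $2^{-n}$. This yields a nonlinear Littlewood–Paley decomposition of compatible data (Proposition 8). Tao's frequency envelopes, in the form of [IT, ABITZ], then replace linear interpolation.

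## 2. Setting and results

Let $d\ge2$, $x=(y,z)\in\Omega=\mathbb R^{d-1}\times(0,\infty)$ and $\Gamma=\partial\Omega$. For a time interval $I$ put $Q_I=I\times\Omega$ and $\Sigma_I=I\times\Gamma$. For unknowns and data, *smooth* means $H^\infty$. *Flat at $t_0$* means vanishing to infinite order at $t=t_0$.

Fix $\chi\in C_c^\infty([0,\infty))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For a pair $W=(u,\varphi)$, with $u(t,x)\in\mathbb R^N$ and $\varphi(t,y)\in\mathbb R$, set
$$a[W]=\big(u,\nabla_{t,x}(\chi(z)\varphi)\big).$$
We write its values as $(u,p_0,p',p_d)$. With $a=a[W]$, the problem is
$$L_au:=\partial_tu+\sum_{i=1}^dA_i(a)\partial_iu=0,\qquad b(a)|_{\Gamma}=(0,g),\qquad W|_{t=0}=(u_0,\varphi_0).\tag{2.1}$$

The functions $A_i$ and $b=(b_0,b')$ are $C^\infty$, $b_0$ is scalar, and $b(0)=0$. On an open neighbourhood $\mathcal U$ of $0$ we assume that $A_d$ is invertible and that
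$$b_0=0\iff p_0=h(u,p'),$$
where $h$ is $C^\infty$ and $h(0)=0$. We take all nonlinearities to be globally defined, by a cutoff if necessary. For a **fixed boundary**, delete $\varphi$, $b_0$ and $h$ throughout.

A *solution* on $I=[0,T]$ has $u\in H^1(Q_I)$, $\varphi\in H^1(\Sigma_I)$, and $a$ Lipschitz with values in a compact subset of $\mathcal U$. For $l\in\mathbb N$, with $\partial^\alpha$ denoting space-time derivatives, put
$$\|W\|_{l,I}=\sum_{|\alpha|\le l}\sup_{t\in I}\|\partial^\alpha u(t)\|_{L^2(\Omega)}+\|u\|_{H^l(\Sigma_I)}+\|\varphi\|_{H^{l+1}(\Sigma_I)}.$$

### The linear input

We assume two properties of the linearized problem. Below, $V=(v,\psi)$.

**(H1)** Let $K\subset\mathcal U$ be compact and $I=[0,1]$. For every $1$-Lipschitz $a:Q_I\to K$, every $v\in H^1(Q_I)$ and every $\psi\in H^1(\Sigma_I)$ with $\psi(0)=0$,
$$\|V\|_{0,I}\le C_K\big(\|v(0)\|_{L^2}+\|L_av\|_{L^2(Q_I)}+\|db(a)\,a[V]\|_{L^2(\Sigma_I)}\big).$$

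**(H2)** Let $a$ be smooth on $[0,T]$ with values in a compact subset of $\mathcal U$, and let $f,G$ be smooth and flat at $0$. Then the problem $L_av=f$, $db(a)\,a[V]|_\Gamma=G$ has a smooth solution that is flat at $0$.

These are the standard $L^2$ estimate and regularity theorem of the Kreiss–Majda–Métivier theory; see [Me, §§2–4] and [BS, Chs. 9 and 12]. By that theory they hold on a sufficiently small ball $\mathcal U$ in the following two cases.

**(F) Fixed boundary.** The system is Friedrichs symmetrizable with characteristics of constant multiplicity. Its linearization at $0$ is noncharacteristic and satisfies the uniform Kreiss–Lopatinskii condition.

**(S) Shocks.** The system $\partial_tU+\sum_i\partial_if_i(U)=0$ is symmetrizable with characteristics of constant multiplicity. The states $\underline U^\pm$ form a noncharacteristic planar Lax shock that is uniformly stable in Majda's sense. We use a frame in which it is at rest.

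To write (S) in the form (2.1), let the front be $x_d=\varphi(t,y)$ and put
$$U^\pm(t,y,z)=U(t,y,\pm z+\chi(z)\varphi),\qquad u=(U^+-\underline U^+,\ U^--\underline U^-).$$
The $A_i$ are block diagonal. Their blocks are $f_i'(U^\pm)$ for $i<d$, and for $i=d$ they are
$$(\pm1+p_d)^{-1}\Big(f_d'(U^\pm)-p_0-\sum_{i<d}p_if_i'(U^\pm)\Big).$$
The Rankine–Hugoniot conditions correspond to $g=0$ and
$$b=p_0[U]+\sum_{i<d}p_i[f_i(U)]-[f_d(U)].$$
For $b_0$ take a component in which the jump $[\underline U]$ is nonzero.

### Compatible data

Call $(s,r)$ *admissible* if $s>s_0$ and $1\le r<\infty$, or if $(s,r)=(s_0,1)$. Recall that $B^s_{2,2}=H^s$. The data are
$$\xi=(u_0,\varphi_0,g)\in\mathcal D^s_r:=B^s_{2,r}(\Omega)\times B^{s+1/2}_{2,r}(\Gamma)\times B^s_{2,r}(\mathbb R_+\times\Gamma).$$

For smooth data, the equations determine the formal derivatives $u_j,\varphi_j$ of order $j$ at $t=0$ recursively:
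$$\varphi_{j+1}=\partial_t^j\,h(u|_\Gamma,\nabla_y\varphi)\big|_{t=0},\qquad u_{j+1}=-\partial_t^j\sum_iA_i(a)\partial_iu\,\Big|_{t=0}.\tag{2.2}$$
The $j$-th *corner error* is
$$E_j(\xi)=\partial_t^j\big(g-b'(a)\big)\big|_{t=0,\,z=0}.$$
It involves at most $j$ derivatives of $u_0$ and $j+1$ derivatives of $\varphi_0$. By the trace theorem it therefore makes sense for $\xi\in\mathcal D^s_r$ when $j<s-\frac12$.

Let $S_n$, $n\ge0$, be the Littlewood–Paley cutoff to frequencies $\lesssim2^n$. On a half-space we first apply a fixed Stein extension. Put $S_{-1}=0$, $\Delta_n=S_n-S_{n-1}$ and $E_{j,n}=E_j(S_n\xi)$.

**Definition.** A datum $\xi\in\mathcal D^s_r$ is *$(s,r)$-compatible* if $E_j(\xi)=0$ for all $j<s-\frac12$ and, when $s=k+\frac12$ with $k\in\mathbb N$,
$$(E_{k,n})_{n\ge0}\in\ell^r\big(L^2(\Gamma)\big).\tag{2.3}$$

The size $|\xi|$ is the norm in $\mathcal D^s_r$, plus the norm of the sequence (2.3) when $s$ is a half-integer. The distance between two data is defined likewise, using the difference of the data and the difference of their sequences (2.3). For a fixed boundary and $r=2$, (2.3) is the Lions–Magenes condition of [A]; see §6.

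### The theorem

Let $\mathcal X^s_r(T)$ consist of the sums $W=\sum_{n\ge0}V_n$ of smooth pairs such that, for some $c\in\ell^r$,
$$\|V_n\|_{l,[0,T]}\le C_l2^{n(l-s)}c_n\qquad\text{for all }l,n.$$
The real interpolation description of Besov spaces gives
$$\|W\|_Y:=\sum_{j<s}\|\partial_t^ju\|_{C([0,T];B^{s-j}_{2,r}(\Omega))}+\|u\|_{B^s_{2,r}(\Sigma_{[0,T]})}+\|\varphi\|_{B^{s+1}_{2,r}(\Sigma_{[0,T]})}\le C\|c\|_{\ell^r}.\tag{2.4}$$
Here $C$ depends on $T$ and finitely many $C_l$. By the trace theorem, $\|W\|_Y$ also controls $\varphi$ in $C([0,T];B^{s+1/2}_{2,r}(\Gamma))$.

Finally, the initial value of $a$ is
$$a^{\rm in}=\big(u_0,\ \chi h(u_0|_\Gamma,\nabla_y\varphi_0),\ \nabla_x(\chi\varphi_0)\big).$$

**Theorem 1.** *Assume (H1) and (H2). Let $(s,r)$ be admissible, $K_0\subset\mathcal U$ compact and $R>0$. Let $\mathcal C$ be the set of $(s,r)$-compatible data with $|\xi|\le R$ and $a^{\rm in}(\Omega)\subset K_0$. There are $T,C>0$ such that:*

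*(a) Each $\xi\in\mathcal C$ has a unique solution $W$ on $[0,T]$. It lies in $\mathcal X^s_r(T)$, and $\|W\|_Y\le C|\xi|$.*

*(b) The map $\xi\mapsto W$ is continuous from $\mathcal C$ to $Y$.*

*(c) If $\xi\in\mathcal C$ is also compatible for another admissible pair $(s',r')$, then $W\in\mathcal X^{s'}_{r'}(T)$ with the same $T$.*

*Conversely:*

*(d) If $\xi\in\mathcal D^s_r$ has a solution in $\mathcal X^s_r(T')$ for some $T'>0$, then $\xi$ is $(s,r)$-compatible.*

**Corollary 2.** *In case (S) there is $\eta>0$ with the following property. Let $(s,r)$ be admissible and let $(u_0,\varphi_0,0)$ be compatible, with $\|u_0\|_\infty+\|\nabla_x(\chi\varphi_0)\|_\infty\le\eta$. Then there is a unique local shock front solution with these data. It satisfies*
$$U^\pm-\underline U^\pm\in C([0,T];B^s_{2,r}(\Omega)),\qquad\varphi\in B^{s+1}_{2,r}((0,T)\times\mathbb R^{d-1}),$$
*and depends continuously on the data in these norms.*

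Indeed, for small $\eta$ the values of $a^{\rm in}$ lie in a compact subset of $\mathcal U$. No smallness of the Besov norms is required. The corollary applies to every compressive shock of the full Euler equations for an ideal polytropic gas, since these shocks are uniformly stable ([Ma], [BS, Ch. 15]).

## 3. Smooth solutions

In this section $K\subset\mathcal U$ is compact and $M\ge1$. We shall attach a past $[-1,0]$ to each solution. The following two calculus facts are then used on intervals $I$ of length between $1$ and $2$, with uniform constants.

A *monomial of order $\mu$ with $p$ factors* is an expression $F(a)\,\partial^{\alpha_1}a\cdots\partial^{\alpha_p}a$, with $F\in C^\infty$, $|\alpha_i|\ge1$ and $\sum|\alpha_i|=\mu$. Suppose $p\ge1$ and $\|a\|_{W^{1,\infty}}\le M$. The Gagliardo–Nirenberg inequalities applied to $\nabla a$ give
$$\|\text{monomial}\|_{L^2(D)}\le C(M)\|a\|_{H^{\mu-p+1}(D)},\qquad D=Q_I\text{ or }\Sigma_I.\tag{3.1}$$
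Note also that $\|a[W]\|_{H^l(D)}\le C\|W\|_{l,I}$.

Next suppose $\|V\|_{0,I}\le\varepsilon$ and $\|V\|_{m,I}\le\lambda^m\varepsilon$, with $\lambda\ge1$ and $m\ge d+1$. Then
$$\|V\|_{l,I}\le C\lambda^l\varepsilon\quad(l\le m),\qquad\|a[V]\|_{W^{i,\infty}(Q_I)}\le C\lambda^{i+d/2}\varepsilon\quad(i=0,1).\tag{3.2}$$
The first bound follows from Landau's inequality $\|V\|_{l,I}^2\le C\|V\|_{l-1,I}\|V\|_{l+1,I}$. The second follows from Agmon's inequality $\|w\|_\infty^2\le C\|w\|_{L^2}\|w\|_{H^d}$ on the $d$-dimensional sets $\Omega$ and $\Sigma_I$.

We also rescale (H1). Let $I_+=[t_0,t_0+\tau]$ with $\tau\le1/M$, and let $a:Q_{I_+}\to K$ be $M$-Lipschitz. Then
$$\|V\|_{0,I_+}\le C_K\Big(\|v(t_0)\|_{L^2}+\|\psi(t_0)\|_{H^{1/2}}+\sqrt\tau\,\|L_av\|_{L^2(Q_{I_+})}+\|db(a)\,a[V]\|_{L^2(\Sigma_{I_+})}\Big).\tag{3.3}$$
To see this, first subtract an $H^1$ lifting of $\psi(t_0)$. Then apply (H1) to $v(t_0+\tau t,\tau x)$ and $\tau^{-1}\psi(t_0+\tau t,\tau y)$. The constant in (3.3) does not depend on $M$.

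**Lemma 3 (differences).** *There are $\varepsilon_K>0$ and $\tau(K,M)>0$ with the following property. Let $W,W'$ be solutions on $[0,T]$, with $T\le\tau(K,M)$. Suppose $a,a'$ take values in $K$, have $W^{1,\infty}$ norms at most $M$, and satisfy $\|a(0)-a'(0)\|_\infty\le\varepsilon_K$. Then*
$$\|W-W'\|_{0,[0,T]}\le C_K\big(\|u_0-u_0'\|_{L^2}+\|\varphi_0-\varphi_0'\|_{H^{1/2}}+\|g-g'\|_{L^2}\big).$$
*In particular, solutions are unique.*

*Proof.* For $V=W-W'$ we have
$$L_av=\sum_i(A_i(a')-A_i(a))\partial_iu',\qquad db(a)\,a[V]=(0,g-g')+O(|a[V]|^2).$$
Moreover $|a[V]|\le\varepsilon_K+2MT$. In (3.3) the error terms contribute at most
$$\big(C(K,M)\sqrt T+C_K(\varepsilon_K+2MT)\big)\|V\|_{0,[0,T]},$$
which can be absorbed. Uniqueness follows by repeating the argument on consecutive intervals. ∎

The next estimate covers both solutions and the iterates of Majda's Picard–Newton scheme.

**Lemma 4 (tame estimate).** *Let $0\le t_0<t_0+\tau\le1$ with $\tau\le1/M$. Put $J=[-1,t_0]$ and $I=[-1,t_0+\tau]$. Let $W,\bar W$ be smooth on $I$, and suppose $a=a[W]$ and $\bar a=a[\bar W]$ are bounded in $W^{1,\infty}$ by $M_0$ on $Q_J$ and by $M$ on $Q_I$. Assume that, for $t\ge t_0$, $\bar a$ takes values in $K$ and*
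$$L_{\bar a}u=0,\qquad\big(b(\bar a)+db(\bar a)(a-\bar a)\big)\big|_\Gamma=(0,g).\tag{3.4}$$
*For $l\ge1$ write $N_I=\|W\|_{l,I}+\|\bar W\|_{l,I}$, and define $N_J$ likewise. Then*
$$\|W\|_{l,I}\le C_0\big(N_J+\|g\|_{H^l}\big)+C_1\big(\sqrt\tau+\|a-\bar a\|_{L^\infty(Q_I)}\big)N_I,$$
*where $C_0=C_0(l,K,M_0)$ and $C_1=C_1(l,K,M)$.*

*Proof.* Monomials here are in $(a,\bar a)$. Let $\partial^\alpha$ be a derivative in $(t,y)$ with $1\le|\alpha|\le l$. We apply (3.3), with coefficient $\bar a$, to $\partial^\alpha W$. The terms at $t_0$ are at most $CN_J$, by the trace theorem on $\Sigma_J$.

The function $L_{\bar a}\partial^\alpha u$ is a sum of monomials of order at most $l+1$ with at least two factors. By (3.1) its $L^2$ norm is at most $C(M)N_I$.

On the boundary,
$$db(\bar a)\partial^\alpha a=(0,\partial^\alpha g)-d^2b(\bar a)(\partial^\alpha\bar a,a-\bar a)+R_\alpha,$$
where $R_\alpha$ is a sum of monomials of order at most $l$ with at least two factors. The middle term has norm at most $C(M)\|a-\bar a\|_\infty N_I$. The expression $R_\alpha$ is defined on all of $\Sigma_I$, and
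$$\|R_\alpha\|_{L^2(\Sigma_{I_+})}\le\sqrt\tau\,\sup_t\|R_\alpha(t)\|_{L^2(\Gamma)}\le C\sqrt\tau\,\|R_\alpha\|_{H^1(\Sigma_I)}\le C(M)\sqrt\tau\,N_I.$$
For $\alpha=0$, integration in time gives $\|W\|_{0,I_+}\le CN_J+C\tau N_I$. This bounds all tangential derivatives and both boundary norms.

For normal derivatives let $|\alpha|\le l-1$. Then
$$\partial^\alpha\partial_zu=-A_d(\bar a)^{-1}\Big(\partial^\alpha\partial_tu+\sum_{i<d}A_i(\bar a)\partial^\alpha\partial_iu+R'_\alpha\Big),\qquad R'_\alpha=\sum_i[\partial^\alpha,A_i(\bar a)]\partial_iu.$$
Again $R'_\alpha$ consists of monomials of order at most $l$ with at least two factors. Hence, for $t\in I_+$,
$$\|R'_\alpha(t)\|_{L^2}\le C\|R'_\alpha\|_{H^1(Q_J)}+\sqrt\tau\,\|\partial_tR'_\alpha\|_{L^2(Q_I)}\le C(M_0)N_J+C(M)\sqrt\tau\,N_I.$$
Induction on the number of $z$-derivatives finishes the proof. ∎

Now let $W$ be smooth on $[-1,T]$, $T\le1$, and solve the equations on $[0,T]$ with $a$ valued in $K$ there. Let $M_0$ and $M$ bound $\|a\|_{W^{1,\infty}}$ on $[-1,0]$ and on $[-1,T]$. Taking $\bar W=W$ gives
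$$\|W\|_{l,[-1,T]}\le C\big(\|W\|_{l,[-1,0]}+\|g\|_{H^l}\big).\tag{3.5}$$
If $T\le\tau(l,K,M)$, then $C=C(l,K,M_0)$. For any $T\le1$, subdividing $[0,T]$ gives (3.5) with $C=C(l,K,M)$.

**Lemma 5 (smooth existence).** *Let $t_0\in[0,1)$, and let $W^0$ and $g$ be smooth on $[-1,1]$. Suppose that $a^0=a[W^0]$ takes values in a compact subset of $\mathcal U$ at time $t_0$, and that $L_{a^0}u^0$ and $b(a^0)|_\Gamma-(0,g)$ are flat at $t_0$. Then $W^0|_{[-1,t_0]}$ has a smooth extension that solves the equations on some interval $[t_0,t_0+\tau]$.*

*Proof.* Let $K\subset\mathcal U$ be a compact neighbourhood of the closure of the range of $a^0(t_0)$. Given $W^q$, define $W^{q+1}$ by (3.4) with $\bar W=W^q$, and by $W^{q+1}=W^0$ for $t\le t_0$. The increment $V^q=W^{q+1}-W^q$ must solve a linear problem with sources flat at $t_0$. So (H2) provides it as long as $a^q$ takes values in $K$.

Take $l=d+1$, so that $\|a[W]\|_{W^{1,\infty}}\le C_*\|W\|_{l,I}$. Choose
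$$\Lambda\ge\max\big\{\|W^0\|_{l,[-1,1]},\ 2C_0(2\|W^0\|_{l,J}+\|g\|_{H^l})\big\},\qquad M=1+2C_*\Lambda.$$
Then choose $\tau\le1/M$ so small that $C_1(\sqrt\tau+2M\tau)\le\frac14$, and that $M$-Lipschitz functions starting from $a^0(t_0)$ stay in $K$ for time $\tau$.

Suppose $\|W^q\|_{l,I}\le\Lambda$. On any interval $[-1,t]\subset I$ with $t>t_0$ on which $\|a^{q+1}\|_{W^{1,\infty}}\le M$, Lemma 4 gives $\|W^{q+1}\|_{l,[-1,t]}\le\Lambda$. This improves the bound on $a^{q+1}$ to $M/2$. By continuity in $t$, $\|W^{q+1}\|_{l,I}\le\Lambda$.

For $q\ge1$,
$$L_{a^q}v^q=(L_{a^{q-1}}-L_{a^q})u^q,\qquad db(a^q)\,a[V^q]=O(|a[V^{q-1}]|^2),$$
and $|a[V^{q-1}]|\le2M\tau$. By (3.3), $\|V^q\|_{0,I}\le C(K,M)\sqrt\tau\,\|V^{q-1}\|_{0,I}$. After decreasing $\tau$, the iterates converge in $\|\cdot\|_{0,I}$. By interpolation, $\|a^{q+1}-a^q\|_\infty\to0$.

Now let $l$ be arbitrary. Choose a subdivision $t_0<t_1<\cdots$ of $[t_0,t_0+\tau]$ with $C_1(l,K,M)\sqrt{t_i-t_{i-1}}\le\frac18$. Put $N^i_q=\|W^q\|_{l,[-1,t_i]}$. For large $q$, Lemma 4 gives
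$$N^i_{q+1}\le C(1+N^{i-1}_{q+1}+N^{i-1}_q)+\tfrac13N^i_q.$$
By induction on $i$, each sequence $(N^i_q)_q$ is bounded. The limit is therefore smooth, and it solves the equations. ∎

## 4. A Littlewood–Paley decomposition of compatible data

Fix an admissible pair $(s,r)$. Choose $\delta\in(0,\frac12)$ smaller than every nonzero number $|s-\frac12-j|$, $j\in\mathbb N$. For $\xi\in\mathcal D^s_r$ put
$$e_n=2^{ns}\|\Delta_nu_0\|_{L^2}+2^{n(s+1/2)}\|\Delta_n\varphi_0\|_{L^2}+2^{ns}\|\Delta_ng\|_{L^2},$$
with norms taken on the whole spaces.

An *envelope* is a sequence $c\in\ell^r$ with $c_n\ge e_n$ and $c_n\le2^{\delta|n-i|}c_i$ for all $n,i$. Any $\tilde e\ge e$ in $\ell^r$ generates one:
$$c_n=\sum_i2^{-\delta|n-i|}\tilde e_i.\tag{4.1}$$
Constants below may depend on an upper bound for $\|c\|_{\ell^r}$, but not on $n$. Admissibility gives
$$\sum_n\kappa_n\le C\|c\|_{\ell^r},\qquad\text{where }\kappa_n:=2^{n(s_0-s)}c_n.\tag{4.2}$$

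For a sequence $w=(w_n)_{n\ge0}$ of smooth functions on a domain $D$, with $w_{-1}=0$, and for $\sigma\in\mathbb R$, write

- $w\in\mathcal O^\sigma(D)$ if $\|w_n\|_{H^l(D)}\le C_l2^{n(l-\sigma)}c_n$ for all $l\ge0$;
- $w\in\mathcal S^\sigma(D)$ if $(w_n-w_{n-1})\in\mathcal O^\sigma(D)$.

In both classes a derivative lowers $\sigma$ by $1$. A trace lowers $\sigma$ by $\frac12$, whatever the sign of $\sigma$, because $\|w\|^2_{L^2(\partial D)}\le C\|w\|_{L^2}\|w\|_{H^1}$.

If $w\in\mathcal S^\sigma$, summing the increments gives the $\mathcal O^\sigma$ bound for every $l>\sigma+\delta$. By interpolation, $w\in\mathcal O^\sigma$ as soon as the bound also holds for $l=0$. Thus $w\in\mathcal S^\sigma$ implies $w\in\mathcal O^\sigma$ in each of the cases
$$\sigma<-\delta;\qquad\sigma>\delta\text{ and }w_n\to0\text{ in }L^2;\qquad\sigma=0\text{ and }\|w_n\|_{L^2}\le Cc_n.\tag{4.3}$$
In the second case one sums the increments from $n+1$ to $\infty$.

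### Taylor coefficients

Consider sequences of Taylor coefficients $u_i=(u_{i,n})_n$ and $\varphi_i=(\varphi_{i,n})_n$, not necessarily satisfying (2.2). We assign them the following indices.

| Coefficient | Domain | Index $\sigma$ |
|---|---|---|
| $u_i$ | $\Omega$ | $s-i$ |
| $\varphi_i$, $i\ge1$ | $\Gamma$ | $s+\frac12-i$ |
| $(\varphi_0,\nabla_y\varphi_0)$ | $\Gamma$ | $s-\frac12$ |

A coefficient is *regular* if it belongs to $\mathcal S^\sigma$. Two corresponding coefficients are *close* if both are regular and their difference belongs to $\mathcal O^\sigma$. A regular sequence $(w_n)$ is close to its shift $(w_{n-1})$.

**Lemma 6.** *Let $\mathcal N$ be one of*
$$h(u|_\Gamma,\nabla_y\varphi),\qquad b'(a)|_\Gamma,\qquad\sum_iA_i(a)\partial_iu.$$
*Take two families of Taylor coefficients, and suppose that the coefficients entering $\partial_t^j\mathcal N|_{t=0}$ are close. Then the two values of $\partial_t^j\mathcal N|_{t=0}$ differ by an element of $\mathcal O^{s-1/2-j}(\Gamma)$ in the first two cases, and of $\mathcal O^{s-1-j}(\Omega)$ in the third.*

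*Proof.* The $i$-th coefficient of $a$ is $a_i=(u_i,\chi\varphi_{i+1},\nabla_x(\chi\varphi_i))$. Let $X$ be a component of $\partial_x^\beta a_i$ that occurs, and call $\mu=i+|\beta|$ its order. Let $X'$ be the same component for the second family.

Agmon's inequality on $\Omega$ and on $\Gamma$ gives $\|X_n-X_{n-1}\|_\infty\le C2^{n(\mu-1)}\kappa_n$. By (4.2),
$$\|X_n\|_\infty+\|X'_n\|_\infty\le C2^{n(\mu-1)_+}.\tag{4.4}$$
Closeness and the trace inequality give
$$\|X_n-X_n'\|_{L^2(\Omega)}+\|X_n-X_n'\|_{L^2(\Gamma)}\le C2^{n(\mu+1/2-s)}c_n.\tag{4.5}$$
If $X$ comes from $u$, the $L^2(\Omega)$ bound holds without the $\frac12$.

Consider a monomial $F(a_0)X^1\cdots X^p$ of total order $\mu$, whose factors have positive order. Write the difference of its two values as a telescoping sum. Use (4.5) on the term that is differenced and (4.4) on the others. In both $L^2(\Omega)$ and $L^2(\Gamma)$, the difference is at most
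$$C\,2^{n(\mu-(p-1)_++1/2-s)}c_n.\tag{4.6}$$

In the first two cases, $\partial_y^\beta\partial_t^j\mathcal N$ is a sum of monomials of order $j+|\beta|$, and (4.6) gives the claim.

In the third case the order is $\mu=j+1+|\beta|$, and we need the bound $C2^{n(\mu-s)}c_n$. For $p\ge2$ it follows from (4.6). The only terms with $p=1$ are $A_i(a_0)\partial_x^\beta\partial_iu_j$. Differencing the derivative of $u_j$ gives $C2^{n(\mu-s)}c_n$, by the improved form of (4.5). Differencing $A_i(a_0)$ gives $C2^{n(1/2-s)}2^{n(\mu-1)}c_n$, which is smaller. ∎

From now on $u_{j,n},\varphi_{j,n}$ denote the coefficients (2.2) of $S_n\xi$. Those with $j=0$ are regular because $c\ge e$, and in fact $(S_n\varphi_0)\in\mathcal S^{s+1/2}(\Gamma)$. Apply Lemma 6 to this family and its shift, first for $\varphi_{j+1}$ and then for $u_{j+1}$ and $E_j$. By induction, for every $j\ge0$,
$$(u_{j,n})\in\mathcal S^{s-j}(\Omega),\qquad(\varphi_{j,n})\in\mathcal S^{s+1/2-j}(\Gamma),\qquad(E_{j,n})\in\mathcal S^{s-1/2-j}(\Gamma).\tag{4.7}$$

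For $j<s-\frac12$, it follows that $E_{j,n}$ converges in $L^2(\Gamma)$. The limit is $E_j(\xi)$, since the traces entering $E_{j,n}$ converge in $L^2(\Gamma)$, and hence almost everywhere along a subsequence.

Suppose now that $\xi$ is compatible. Define its envelope by (4.1), with $\tilde e_n=e_n+\|E_{k,n}\|_{L^2}$ if $s=k+\frac12$, and $\tilde e=e$ otherwise. Then $\|c\|_{\ell^r}\le C|\xi|$, and $\xi\mapsto c$ is continuous into $\ell^r$. The three cases of (4.3) give the key bound
$$(E_{j,n})_n\in\mathcal O^{s-1/2-j}(\Gamma)\qquad\text{for every }j\ge0.\tag{4.8}$$

### Lifting

The next lemma is a dyadic, infinite-order form of the small-norm lifting of [A, §4]. The liftings are summed as in Borel's lemma.

**Lemma 7.** *Let $D=\Omega$ or $\Gamma$, and let $(w_{j,n})_n\in\mathcal O^{\sigma-j}(D)$ for all $j\ge0$. There are smooth functions $Z_n$ on $\mathbb R\times D$, supported in $|t|\le2^{-n}$, such that for all $i,j,l$*
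$$\partial_t^jZ_n|_{t=0}=w_{j,n},\qquad\sup_t\|\partial_t^iZ_n(t)\|_{H^l(D)}\le C_{i,l}\,2^{n(i+l-\sigma)}c_n.$$
*In particular $Z\in\mathcal O^{\sigma+1/2}(\mathbb R\times D)$. The constants depend only on those in the hypothesis.*

*Proof.* Let $\theta\in C_c^\infty((-1,1))$ equal $1$ near $0$, and put $\theta_j(t)=t^j\theta(t)/j!$. For numbers $\lambda_j\ge1$ set
$$Z_n=\sum_{j\ge0}(\lambda_j2^n)^{-j}\,\theta_j(\lambda_j2^nt)\,w_{j,n}.$$
The $i$-th time derivative of the $j$-th term has $H^l$ norm at most
$$C_{i,j,l}\,\lambda_j^{\,i-j}\,2^{n(i+l-\sigma)}c_n.\tag{4.9}$$
Choose $\lambda_j\ge2^j\max_{i,l<j}C_{i,j,l}$. The series then converges with all its derivatives and obeys the stated bounds. Near $t=0$ its $j$-th term equals $t^jw_{j,n}/j!$, which gives the traces. ∎

**Proposition 8.** *Let $\xi$ be compatible with $|\xi|\le R$. There are smooth pairs $P_n$ on $[-1,1]$ and smooth functions $g_n$, with $P_{-1}=0$ and $g_{-1}=0$, such that:*

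1. *$P_n|_{t=0}=(S_nu_0,S_n\varphi_0)$, and $g_n\to g$ in $L^2$.*
2. *For $W=P_n$, the functions $L_au$, $\partial_t\varphi-h(u|_\Gamma,\nabla_y\varphi)$ and $b'(a)|_\Gamma-g_n$ are flat at $0$.*
3. *For all $l$,*
$$\|P_n-P_{n-1}\|_{l,[-1,1]}+\|g_n-g_{n-1}\|_{H^l}\le C(l,R)\,2^{n(l-s)}c_n.\tag{4.10}$$

*Proof.* By (4.7), Lemma 7 applies to the increments $u_{j,n}-u_{j,n-1}$ with $\sigma=s$, and to the increments $\varphi_{j,n}-\varphi_{j,n-1}$ with $\sigma=s+\frac12$. Define $P_n-P_{n-1}$ to be the resulting pair. Then $P_n$ has Taylor coefficients $u_{j,n},\varphi_{j,n}$.

The interior bound in (4.10) is immediate. The $u$-components of the increments lie in $\mathcal O^{s+1/2}(\mathbb R\times\Omega)$, so their traces lie in $\mathcal O^s(\mathbb R\times\Gamma)$. The $\varphi$-components lie in $\mathcal O^{s+1}(\mathbb R\times\Gamma)$. This proves (4.10) for $P_n$.

By (4.8), Lemma 7 also gives $G\in\mathcal O^s(\mathbb R\times\Gamma)$ with $\partial_t^jG_n|_{t=0}=E_{j,n}$ for all $j$. Put
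$$g_n=S_ng-G_n.$$
This gives the remaining parts of 1 and 3. Assertion 2 follows from (2.2) and the definition of $E_{j,n}$. ∎

## 5. Proof of Theorem 1

### (a) Existence and uniqueness

Uniqueness is Lemma 3. Fix an integer $m\ge s+d+1$. Choose $\rho>0$ so that the closed $2\rho$-neighbourhood $K$ of $K_0$ lies in $\mathcal U$. All constants below are uniform on $\mathcal C$.

By (4.10) and (3.2),
$$\|a[P_n-P_{n-1}]\|_{W^{i,\infty}}\le C2^{n(i-1)}\kappa_n,\qquad i=0,1.$$
Hence $\|a[P_n]\|_{W^{1,\infty}}\le M_0$ for some $M_0$, and $\|a[P_n](0)-a^{\rm in}\|_\infty\le C2^{-n}$. Fix $n_0$ such that the last quantity is at most $\min(\rho,\varepsilon_K/2)$ for $n\ge n_0$.

Let $n\ge n_0$. Since $b_0$ vanishes on $\{p_0=h\}\cap\mathcal U$, Proposition 8 shows that $b_0(a[P_n])|_\Gamma$ is flat at $0$. Lemma 5 gives a smooth $W_n$ that equals $P_n$ for $t\le0$ and solves the problem with boundary datum $g_n$ for small $t>0$.

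**A uniform Lipschitz bound.** Let $M\ge1$ be a constant to be fixed below. Let $T<1$ be so small that $MT\le\rho$, that Lemma 3 applies, and that (3.5) holds for $l=m$ with constant $C(m,K,M_0)$.

Suppose that $W_{n_0},\dots,W_n$ exist on $I=[-1,t]$, with $0<t\le T$, and satisfy $\|a[W_i]\|_{W^{1,\infty}(Q_I)}\le M$. Then each $a[W_i]$ takes values in $K$ on $[0,t]$. By (3.5), Lemma 3 and (4.10),
$$\|W_i\|_{m,I}\le C2^{i(m-s)}c_i\quad(i\ge n_0),\qquad\|W_i-W_{i-1}\|_{0,I}\le C2^{-is}c_i\quad(i>n_0),\tag{5.1}$$
with $C$ independent of $M$. By (3.2) and (4.2),
$$\|a[W_n]\|_{W^{1,\infty}(Q_I)}\le C2^{n_0(m-s)}c_{n_0}+C\sum_{i>n_0}\kappa_i\le M_1,$$
where $M_1$ is independent of $M$, $n$ and $t$. We now fix $M=2\max(1,M_0,M_1)$, and then $T$.

**A common lifespan.** We show by induction on $n$ that $W_n$ exists on $[-1,T]$ with $\|a[W_n]\|_{W^{1,\infty}}\le M/2$. This bound holds on $[-1,0]$. By the estimate above and continuity in $t$, it persists as long as $W_n$ exists in $[0,T]$.

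Suppose the maximal existence time were some $T_n\le T$. Then (3.5) would bound every norm of $W_n$ on $[-1,T_n)$, so $W_n$ would extend smoothly to $[-1,1]$. The residuals of this extension vanish on $[0,T_n]$ and so are flat at $T_n$. Lemma 5 would continue the solution, a contradiction.

**Passage to the limit.** With $M$ fixed, (3.5) applies on $[-1,T]$ for every $l$. Together with (4.10), (5.1) and interpolation, it gives
$$\|W_n-W_{n-1}\|_{l,[-1,T]}\le C_l2^{n(l-s)}c_n\qquad(n>n_0,\ l\ge0),\tag{5.2}$$
and $\|W_{n_0}\|_{l,[-1,T]}\le C_lc_{n_0}$.

Thus $W=\lim W_n$ belongs to $\mathcal X^s_r(T)$, and $\|W\|_Y\le C|\xi|$ by (2.4). By (3.2) and (4.2), $a[W_n]\to a[W]$ in $W^{1,\infty}$. Since $g_n\to g$ and the initial values converge, $W$ solves (2.1).

### (b) Continuous dependence

Let $\xi^\nu\to\xi$ in $\mathcal C$. Then $c^\nu\to c$ in $\ell^r$, and the initial states $a^{\rm in}$ converge uniformly. Lemma 3 gives $\|W^\nu-W\|_{0,[0,T]}\to0$.

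Fix $n\ge n_0$. By (5.2), for all $l\ge m$,
$$\limsup_\nu\|W_n^\nu-W_n\|_{0,[0,T]}\le C2^{-ns}c_n,\qquad\limsup_\nu\|W_n^\nu-W_n\|_{l,[0,T]}\le C_l2^{n(l-s)}c_n.$$
Interpolation gives $\limsup_\nu\|W_n^\nu-W_n\|_Y\le Cc_n$. Applying (2.4) to the tails $W-W_n$ and $W^\nu-W^\nu_n$, we obtain
$$\limsup_\nu\|W^\nu-W\|_Y\le C\Big(\sum_{i\ge n}c_i^r\Big)^{1/r}.$$
The right side tends to $0$ as $n\to\infty$, because $r<\infty$.

### (c) Persistence of regularity

The sequences $u_{j,n}$, $\varphi_{j,n}$ and $E_{j,n}$ do not depend on $(s,r)$. They satisfy (4.7) and (4.8) for both pairs, with respective envelopes $c$ and $c'$.

In Lemma 7, enlarge the $\lambda_j$ with $j>m+1$ so that they suit both pairs. By (4.9), this does not worsen any bound involving at most $m+1$ time derivatives. Only such bounds were used to choose $n_0$, $M$ and $T$, so these are unchanged.

Now (4.10) also holds with $(s',c')$. Lemma 3 and (3.5) give (5.2) with $(s',c')$ on the same interval. The limit lies in $\mathcal X^{s'}_{r'}(T)$, and it equals $W$ by uniqueness.

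### (d) Necessity

Let $W=\sum V_n\in\mathcal X^s_r(T')$ be a solution, and put $k=\lfloor s-\frac12\rfloor$. Constants may now depend on $W$ and $T'$. Choose an envelope $c$ that also dominates the sequence bounding the $V_n$.

Let $W'_n=\sum_{i\le n}V_i=(u'_n,\varphi'_n)$ and $a_n'=a[W_n']$. The $a'_n$ are bounded in $W^{1,\infty}$, by (3.2) and (4.2). At each time $t\in[0,T']$, the Taylor coefficients of $(W_n')$ are regular, uniformly in $t$. For the front this follows from the trace inequality.

Consider the residuals
$$f_n=L_{a'_n}u'_n,\qquad\omega_n=\big(\partial_t\varphi'_n-h(u'_n|_\Gamma,\nabla_y\varphi'_n),\ S_ng-b'(a'_n)|_\Gamma\big).$$
Since $W$ is a solution,
$$\|\omega_n\|_{L^2}\le C\|W-W'_n\|_{0,[0,T']}+\|g-S_ng\|_{L^2}\le C2^{-ns}c_n.$$
For $l\ge s+1$, (3.1) gives $\|\omega_n\|_{H^l}\le C2^{n(l-s)}c_n$. So $\omega\in\mathcal O^s(\Sigma_{[0,T']})$, and
$$\partial_t^j\omega|_{t=0}\in\mathcal O^{s-1/2-j}(\Gamma)\qquad(j\ge0).\tag{5.3}$$

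By Lemma 6, $\partial_t^jf(t)\in\mathcal S^{s-1-j}(\Omega)$ uniformly in $t$. For $j\le k-1$ the index is at least $\frac12$, so $\partial_t^jf_n$ converges in $C([0,T'];L^2)$. The limit is $0$, because $f_n\to L_au=0$. By (4.3),
$$\partial_t^jf|_{t=0}\in\mathcal O^{s-1-j}(\Omega)\qquad(j\le k-1).\tag{5.4}$$

Compare the Taylor coefficients of $W'_n$ at $t=0$ with $u_{j,n},\varphi_{j,n}$. Those of order $0$ are regular and have the same limits, so they are close by (4.3). The coefficients of $W'_n$ satisfy (2.2) up to the errors (5.3) and (5.4). By Lemma 6 and induction, the $u$-coefficients are close up to order $k$, and the $\varphi$-coefficients up to order $k+1$.

Finally, Lemma 6 for $b'$, together with (5.3), gives $(E_{j,n})\in\mathcal O^{s-1/2-j}(\Gamma)$ for $j\le k$. For $j<s-\frac12$ this forces $E_j(\xi)=0$. For $j=s-\frac12$ it gives (2.3). ∎

## 6. The borderline condition and optimality

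**Integral form of (2.3).** Consider a fixed boundary and $s=k+\frac12$. Using the Taylor coefficients of $S_n\xi$, define on $\Omega$
$$\Theta_n(y,z)=(\partial_t^kS_ng)(z,y)-\big(\partial_t^kb'(u)\big)\big|_{t=0}(y,z).$$
Without a front, (4.5) and (4.6) hold in $L^2(\Omega)$ without the $\frac12$. So $(\Theta_n)\in\mathcal S^{1/2}(\Omega)$, and $\Theta_n$ has an $L^2$ limit $\Theta$.

We have $\Theta_n|_\Gamma=E_{k,n}$. On the slab $\Omega_n=\{2^{-n}<z<2^{1-n}\}$ this gives
$$\Big|2^{n/2}\|\Theta\|_{L^2(\Omega_n)}-\|E_{k,n}\|_{L^2}\Big|\le2^{n/2}\|\Theta-\Theta_n\|_{L^2}+2^{(1-n)/2}\|\partial_z\Theta_n\|_{L^2}\le Cc_n.$$
Thus (2.3) is equivalent to $\big(2^{n/2}\|\Theta\|_{L^2(\Omega_n)}\big)_n\in\ell^r$. For $r=2$ this reads $\int_\Omega|\Theta|^2z^{-1}\,dx<\infty$, that is, $\Theta\in H^{1/2}_{00}(\Omega)$. For $r=1$ it is a Dini condition.

**The Dini condition does not follow from the trace conditions.** In $B^{k+1/2}_{2,1}$ the traces of order $k$ exist, so one might expect their matching to imply (2.3). It does not.

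Take $\partial_tu+\partial_zu=0$ with $u|_\Gamma=0$. With $0\ne\zeta\in C_c^\infty(\Gamma)$ and $\theta$ as in Lemma 7, put
$$u_0=\zeta(y)\,z^k\sum_{i\ge1}i^{-2}\big(\theta(z)-\theta(2^iz)\big).$$
The series converges in $B^{k+1/2}_{2,1}(\Omega)$, and each term vanishes near $\Gamma$. So all traces of order at most $k$ vanish. However, $\Theta=\pm\partial_z^ku_0$, and on $\Omega_n$
$$\partial_z^ku_0=\zeta(y)\Big(k!\sum_{i\ge n}i^{-2}+O(n^{-2})\Big).$$
Hence $2^{n/2}\|\Theta\|_{L^2(\Omega_n)}\asymp1/n$, and (2.3) fails. For $k=2$ this is the critical space in dimension three.

**The range of $(s,r)$ is optimal.** We use the classical Burgers mechanism. The problem $\partial_tu+(1+u)\partial_zu=0$, $u|_\Gamma=0$, is of type (F). Let $\zeta\in C_c^\infty(\{|x|<1\})$ with $\partial_z\zeta(0)=1$, let $x_*=(0,1)$, and put
$$u_0^q=-\frac{\log q}{q}\sum_{i=1}^q2^{-i}\zeta\big(2^i(x-x_*)\big).$$
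These data are smooth and supported in a fixed ball away from $\Gamma$. They satisfy $\|u_0^q\|_{B^{s_0}_{2,r}}\le Cq^{1/r-1}\log q$. So they tend to $0$ in $B^{s_0}_{2,r}$ for every $r>1$, and hence in every $B^s_{2,r}$ with $s<s_0$.

On the other hand $\partial_zu_0^q(x_*)=-\log q$. Characteristics therefore cross, and no Lipschitz solution exists beyond time $1/\log q$. Thus there is no uniform lifespan when $s<s_0$, or when $s=s_0$ and $r>1$. This shows optimality for the class of systems in Theorem 1, not for each individual system.
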